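# Gluon Fusion in Composite Higgs Models beyond the Low-Energy Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many composite Higgs models the gluon fusion rate becomes independent of the top partner spectrum when all loop particles are treated as infinitely heavy. We replace this approximation by two-sided bounds on the exact one-loop amplitude. They hold for any number of partners, with the full mass dependence and to all orders in $\xi=v^2/f^2$. They are fixed by group theory, and they are optimal for five standard embeddings of the top quark in $SO(5)/SO(4)$. For Higgs pair production we obtain the amplitude with exact top mass dependence and a remainder that is uniform in the partner mixings. In MCHM$_5$ we also confine the $t\bar thh$ coupling to an explicit band, valid at finite partner masses.

*Keywords:* Higgs physics, composite Higgs models, top partners

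## 1. Introduction

The Higgs boson observed at the LHC may be a pseudo Nambu-Goldstone boson of a new strong sector. The top quark then acquires its mass by mixing with colored vector-like partners, whose number and masses are unknown. All of them enter the gluon fusion loop. A limit on the compositeness scale $f$ from Higgs rates therefore requires control over the whole spectrum.

The usual tool is the low-energy theorem (LET) [1], whose application to these models is reviewed by Krämer and Mühlleitner [2]. In the model MCHM$_5$ [3] it gives the amplitude ratio to the Standard Model (SM) as $\kappa_g=(1-2\xi)/\sqrt{1-\xi}$, whatever the partner masses [4]. Finite-mass corrections were estimated in Ref. [5] and scanned for one multiplet of partners. They were found to be small for single Higgs production and sizeable for Higgs pairs.

Sign constraints on the dimension-6 couplings were given in Ref. [6]. Liu, Low and Wagner [7] showed that the top Yukawa coupling is suppressed for partners in a **5** or a **10**. They used one multiplet, form factors at zero momentum and the first order in $\xi$. Zero-momentum form factors also underlie the study of the $t\bar th$ and $t\bar thh$ couplings in Ref. [8]. Specific spectra have been treated by expansions in the partner masses [9] and numerically [10]. QCD corrections are available for heavy loop particles [11]. To our knowledge, the exact amplitude has not been bounded over all spectra.

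We derive such bounds here. In MCHM$_5$, for $m_h=125$ GeV and $m_t=173.2$ GeV, any set of partners heavier than the top quark gives

$$
-2\delta\sqrt{1-\xi}\;\le\;\kappa_g-\frac{1-2\xi}{\sqrt{1-\xi}}\;\le\;\frac{\delta\,\xi(3-2\xi)}{(2-\xi)\sqrt{1-\xi}},\qquad \delta\simeq0.0311, \tag{1}
$$

and neither side can be improved.

Section 2 defines the models. Section 3 proves the general form of Eq. (1) and refines it when a lower limit on the partner masses is known. Section 4 treats Higgs pair production, and Section 5 concludes. All gluon fusion amplitudes are at one loop.

## 2. Composite Higgs Models with an Arbitrary Fermion Spectrum

We write $\theta=(\langle h\rangle+h)/f$, $s=\sin\theta$ and $c=\cos\theta$. A prime denotes $v\,\partial/\partial h$. Quantities are evaluated in the vacuum unless their $\theta$ dependence is discussed. For $SO(5)/SO(4)$ the vacuum has $s^2=\xi$.

The charge-2/3 fields are $\psi=(t,\Psi_1,\dots,\Psi_N)$, with $N$ arbitrary. Here $\Psi_j$ collects the charge-2/3 components of a multiplet in an irreducible representation $r(j)$ of the unbroken group. The Lagrangian is

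$$
\mathcal L=\bar\psi\, i\gamma^\mu D_\mu\psi-(\bar\psi_L\mathcal M\psi_R+\text{h.c.})+i\partial_\mu\theta\,\big(\bar\psi_L\gamma^\mu K_L\psi_L+\bar\psi_R\gamma^\mu K_R\psi_R\big), \tag{2}
$$

$$
\mathcal M=\begin{pmatrix}\mu\, I(\theta)&\lambda_k\,a_k^T(\theta)\\ \tilde\lambda_j\,b_j(\theta)&M_j\,\delta_{jk}\end{pmatrix}. \tag{3}
$$

The vectors $a_r$ and $b_r$ are the components in $r$ of the $t_L$ and $t_R$ embeddings after rotation by the Goldstone matrix, and $a_j\equiv a_{r(j)}$. They are fixed by group theory, and $\sum_r|a_r|^2$ and $\sum_r|b_r|^2$ do not depend on $\theta$. Vectors that are not identically zero are taken to be non-zero in the vacuum. Mixing between generations is neglected. We make three assumptions.

- *(i)* CP is conserved. The matrix $\mathcal M$ is real, and the constant matrices $K_{L,R}$ are real and antisymmetric.
- *(ii)* There is a single mass invariant: each $a_r\cdot b_r$ is a constant multiple of $I(\theta)$. This is the usual condition for a spectrum-independent LET [4].
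- *(iii)* The top quark is the unique lightest state, with $m_h/2<m_t<M_j$ for all $j$.

Let $m_i$ be the singular values of $\mathcal M$, and let $Y$ be $\mathcal M'$ in the mass basis. We define

$$
\kappa_i=\frac{Y_{ii}}{m_i},\qquad \kappa_0=\frac{I'}{I},\qquad \kappa_{2t}=\frac{m_t''}{m_t}. \tag{4}
$$

Assumption *(ii)* gives $\det\mathcal M\propto I$, and hence the known sum rule $\sum_i\kappa_i=\kappa_0$ [4].

The same assumption constrains the matrix itself:

$$
\mathcal M'=L\mathcal M+\mathcal MR,\qquad L=\mathrm{diag}(0,-T_j),\qquad R=\mathrm{diag}(\kappa_0,T_j). \tag{5}
$$

For each representation we have set

$$
T=\frac{a\,a'^T}{|a|^2}+\frac{(\kappa_0b-b')\,b^T}{|b|^2}-\frac{(a'\cdot b)\,a\,b^T}{|a|^2|b|^2},
$$

omitting terms that contain a vanishing vector. The identity $(a\cdot b)'=\kappa_0\,a\cdot b$ gives $a^TT=a'^T$ and $Tb=\kappa_0b-b'$, which proves Eq. (5) block by block. The operator norms of $L$, $R$ and their derivatives are bounded independently of $N$, the masses and the mixings.

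In MCHM$_5$ the partners are fourplets, with charge-2/3 components $\Psi^3$ and $\Psi^4$, and singlets $S$. One has

$$
I=sc,\qquad a_{\bf4}=\frac{(1,c)^T}{\sqrt2},\quad b_{\bf4}=(0,-s)^T,\qquad a_{\bf1}=\frac s{\sqrt2},\quad b_{\bf1}=c .
$$

The model of Refs. [2, 5] becomes a special case with one fourplet and one singlet once the Goldstone matrix is rotated out of its composite Yukawa term.

Let a dot denote $\partial/\partial\ln\tan\theta$, so that $\dot X=cX'$ in the vacuum. Differentiating each entry of $\mathcal M$ gives

$$
\dot{\mathcal M}=\mathcal M-P\mathcal M-\mathcal MQ,\qquad P=\mathrm{diag}(s^2,s^2,0,1),\quad Q=\mathrm{diag}(s^2,c^2,1,0), \tag{6}
$$

where the blocks refer to $(t,\Psi^3,\Psi^4,S)$. In this model we may therefore use $L=(\frac12-P)/c$ and $R=(\frac12-Q)/c$ in the first relation of Eq. (5). With $u$ and $w$ the unit left and right singular vectors of the top quark,

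$$
\zeta\equiv1-c\,\kappa_t=\langle P\rangle+\langle Q\rangle,\qquad \langle P\rangle=u^TPu,\quad\langle Q\rangle=w^TQw. \tag{7}
$$

## 3. Single Higgs Production

Gluon vertices are flavor diagonal and $K_{L,R}$ have no diagonal elements. The amplitude of the charge-2/3 sector, normalized to the SM top loop, is therefore

$$
\kappa_g=\sum_i\kappa_i\frac{A(m_i)}{A(m_t)},\qquad A(m)=3\int_0^1\!dx\int_0^{1-x}\!dy\,\frac{(1-4xy)\,m^2}{m^2-xy\,m_h^2}. \tag{8}
$$

We set $\delta=1-1/A(m_t)$. The masses quoted above give $A(m_t)\simeq1.0321$.

### 3.1 Bounds for Arbitrary Partner Masses

The bounds depend only on the group-theoretical quantities

$$
\ell_r=(\ln|a_r|)',\qquad\tilde\ell_r=(\ln|b_r|)',\qquad\rho_r=\frac{|a_r\cdot b_r|}{|a_r||b_r|},\qquad g_r=\frac{(\ln\rho_r)'}{1-\rho_r^2}.
$$

Vanishing vectors are omitted from the first two lists and are assigned $\rho_r=0$. The number $g_r$ is defined only when $0<\rho_r<1$. We put

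$$
\begin{aligned}
k_+&=\kappa_0-\min_r\ell_r-\min_r\tilde\ell_r, &\qquad \kappa_+&=\max\{k_+,0,g_r\},\\
k_-&=\kappa_0-\max_r\ell_r-\max_r\tilde\ell_r, & \kappa_-&=\min\{k_-,0,g_r\}.
\end{aligned} \tag{9}
$$

**Result 1.** *Under assumptions (i)–(iii), every spectrum satisfies*

$$
\delta\,(\kappa_--\kappa_0)\le\kappa_g-\kappa_0\le\delta\,(\kappa_+-\kappa_0),\qquad\kappa_-\le\kappa_t\le\kappa_+ . \tag{10}
$$

*If $\kappa_\pm=k_\pm$, all four bounds are optimal.*

For the proof we first sum over the spectrum with the standard form factors [3],

$$
\Pi_L=1+\sum_j\frac{\lambda_j^2|a_j|^2}{M_j^2-z},\qquad\Pi_R=1+\sum_j\frac{\tilde\lambda_j^2|b_j|^2}{M_j^2-z},\qquad\Pi_{LR}=\mu I-\sum_j\frac{\lambda_j\tilde\lambda_jM_j\,a_j\cdot b_j}{M_j^2-z}.
$$

An analogous summation with five-dimensional propagators appears in Ref. [12]. Eliminating the composite block gives

$$
\det(\mathcal M^T\mathcal M-z)=\big(\Pi_{LR}^2-z\,\Pi_L\Pi_R\big)\prod_j(M_j^2-z)^{\dim\Psi_j}. \tag{11}
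$$

We take the logarithmic derivative, use $\Pi_{LR}\propto I$ and subtract the value at $z=0$. This yields

$$
\Sigma(z)\equiv\sum_i\frac{\kappa_i}{m_i^2-z}=\frac{k(z)}{\hat m^2(z)-z},\qquad\hat m^2=\frac{\Pi_{LR}^2}{\Pi_L\Pi_R},\qquad k=\kappa_0-\tfrac12(\ln\Pi_L\Pi_R)'. \tag{12}
$$

By Eq. (8), $\kappa_g=\kappa_0+\delta(\bar\kappa-\kappa_0)$. Here $\bar\kappa$ is the average of $(m_t^2-z)\Sigma(z)$ at $z=xy\,m_h^2$, with the non-negative weight $(1-4xy)z/(m_t^2-z)$. Moreover $(m_t^2-z)\Sigma(z)\to\kappa_t$ as $z\to m_t^2$. It therefore suffices to prove

$$
\kappa_-\le(m_t^2-z)\,\Sigma(z)\le\kappa_+\qquad\text{for }0\le z<m_t^2 . \tag{13}
$$

Reversing the sign of $h$ exchanges the two inequalities, so we treat the upper one. The determinant (11) is positive in this range, which gives $\hat m^2>z$. Since $\kappa_+\ge0$, we may assume $k(z)>0$.

The minima in Eq. (9) are non-positive, because $\sum_r|a_r|^2\ell_r=\sum_r|b_r|^2\tilde\ell_r=0$. Choose $\ell_*\le\min\ell_r$ and $\tilde\ell_*\le\min\tilde\ell_r$ with $\kappa_+=\kappa_0-\ell_*-\tilde\ell_*$. Define the non-negative numbers $\alpha_j=\ell_j-\ell_*$ and $\beta_j=\tilde\ell_j-\tilde\ell_*$, setting them to zero for vanishing vectors. They obey

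$$
\alpha_j+\beta_j\ge\kappa_+\rho_j^2 . \tag{14}
$$

This is trivial for $\rho_j=0$. Otherwise the left side equals $\kappa_+-(\ln\rho_j)'$. For $\rho_j<1$ the claim is then $\kappa_+\ge g_j$. For $\rho_j=1$ the function $\rho_j(\theta)$ is at a maximum, so its derivative vanishes.

Next we introduce the weights

$$
p_j=\frac{\lambda_j^2|a_j|^2}{(M_j^2-z)\Pi_L(z)},\qquad q_j=\frac{\tilde\lambda_j^2|b_j|^2}{(M_j^2-z)\Pi_R(z)}.
$$

They are non-negative, and each set sums to less than one. Hence

$$
k=\kappa_0-\sum_j(\ell_jp_j+\tilde\ell_jq_j)\le\kappa_+-\sum_j(\alpha_jp_j+\beta_jq_j).
$$

In particular $\kappa_+>0$. With $\bar\alpha=\sum_j\alpha_jp_j/\kappa_+$ and $\bar\beta=\sum_j\beta_jq_j/\kappa_+$ we obtain

$$
0<k\le\kappa_+(1-\bar\alpha-\bar\beta). \tag{15}
$$

The denominator in Eq. (12) is controlled by comparing the form factors at $z$ and at $m_t^2$. Let

$$
\eta=1-\frac z{m_t^2},\qquad d_j=\frac{m_t^2-z}{M_j^2-m_t^2}>0,\qquad X=\sum_jd_jp_j,\qquad\tilde X=\sum_jd_jq_j .
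$$

Then $\Pi_L(m_t^2)=(1+X)\Pi_L(z)$ and $\Pi_R(m_t^2)=(1+\tilde X)\Pi_R(z)$. The identity $M_j^2d_j=m_t^2(d_j+\eta)$, together with $\rho_j\le1$ and Eq. (14), gives

$$
(M_jd_j\rho_j)^2=m_t^2\rho_j^2\,(d_j^2+\eta d_j)\le m_t^2\Big(d_j+\frac{\eta\alpha_j}{\kappa_+}\Big)\Big(d_j+\frac{\eta\beta_j}{\kappa_+}\Big).
$$

The Cauchy–Schwarz inequality now implies

$$
\frac{|\Pi_{LR}(m_t^2)-\Pi_{LR}(z)|}{\sqrt{\Pi_L(z)\Pi_R(z)}}\le\sum_jM_jd_j\rho_j\sqrt{p_jq_j}\le m_t\sqrt{(X+\eta\bar\alpha)(\tilde X+\eta\bar\beta)} .
$$

The determinant vanishes at $m_t^2$, so $\hat m^2(m_t^2)=m_t^2$. The triangle inequality and a second use of Cauchy–Schwarz give

$$
\frac{|\hat m(z)|}{m_t}\ge\sqrt{(1+X)(1+\tilde X)}-\sqrt{(X+\eta\bar\alpha)(\tilde X+\eta\bar\beta)}\ge\sqrt{(1-\eta\bar\alpha)(1-\eta\bar\beta)} .
$$

Squaring and dropping the non-negative term $\eta^2\bar\alpha\bar\beta$, we find

$$
\hat m^2(z)-z\ge(m_t^2-z)(1-\bar\alpha-\bar\beta). \tag{16}
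$$

Dividing Eq. (15) by Eq. (16) proves Eq. (13).

To show optimality, keep two multiplets. One minimizes $\ell_r$ and mixes only with $t_L$. The other minimizes $\tilde\ell_r$ and mixes only with $t_R$. Let their masses grow at fixed $\lambda/M$ and $\tilde\lambda/M$, and adjust $\mu$ to reproduce $m_t$. The form factors become independent of $z$, so that $\bar\kappa=\kappa_t=k$ in the limit. For large mixing ratios $k\to k_+$. The maximizing representations give $k_-$ in the same way. A direct term $\mu$ is not essential here, since it can be generated by a third multiplet with $\lambda=\pm\tilde\lambda\propto\sqrt M$ and $M\to\infty$.

Optimality refers to the full parameter space of Eq. (2). Electroweak data, perturbativity or relations among the mixings can only narrow the intervals. The stronger one-multiplet bound on $\kappa_t$ in Ref. [7] uses such a relation.

### 3.2 Minimal Composite Higgs Models

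Table 1 evaluates Eq. (9) for five embeddings in $SO(5)/SO(4)$. For the **10** the unbroken group is enlarged to $O(4)$, as in Ref. [2]. The only representations with $0<\rho_r<1$ are the fourplet in the second row and both entries in the third. They have $\rho_r^2=c^2/(1+c^2)$, so that $g_r=-\xi/c$. Thus $\kappa_\pm=k_\pm$ in every row, and all the bounds are optimal.

| $q_L,t_R$ | $I$ | $\lvert a_r\rvert^2$ | $\lvert b_r\rvert^2$ | $\kappa_-$ | $\kappa_+$ |
|---|---|---|---|---|---|
| **4, 4** | $s$ | $\frac{1+c}2,\ \frac{1-c}2$ | $\frac{1-c}2,\ \frac{1+c}2$ | $-1$ | $1$ |
| **5, 5** | $sc$ | $1-\frac{s^2}2,\ \frac{s^2}2$ | $s^2,\ c^2$ | $-\frac1c$ | $\frac{2c}{2-\xi}$ |
| **10, 10** | $sc$ | $1-\frac{s^2}2,\ \frac{s^2}2$ | $\frac{s^2}2,\ 1-\frac{s^2}2$ | $-\frac1c$ | $\frac{2-3\xi}{c(2-\xi)}$ |
| **5, 1** | $s$ | $1-\frac{s^2}2,\ \frac{s^2}2$ | $0,\ 1$ | $0$ | $\frac{2c}{2-\xi}$ |
| **14, 1** | $sc$ | $\frac{s^2(5-3s^2)}4,\ 1-\frac{5s^2}2+2s^4,\ \frac{5s^2c^2}4$ | $0,\ 0,\ 1$ | $\frac{-2\xi}{c(5-3\xi)}$ | $\frac{2-4\xi+\xi^2}{c(2-5\xi+4\xi^2)}$ |

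*Table 1: Optimal constants in Eq. (10) for $0<\xi\le1/2$.*

The second row gives Eq. (1). With a massless bottom quark, no other charge sector couples to $h$ in MCHM$_5$, so $\kappa_g^2$ is the leading-order cross section ratio.

- For $\xi=0.25$ it lies between $0.274$ and $0.348$. The LET gives $0.333$.
- For $\xi=0.05$ it lies between $0.744$ and $0.857$. The LET gives $0.853$.

No partner spectrum can therefore hide the suppression of the rate. The same row gives the exact inequality $\kappa_t\le2\sqrt{1-\xi}/(2-\xi)<1$.

In MCHM$_5$ the fourplet parameters $M_j$ are the physical masses of the charge-5/3 states. A singlet parameter, however, can be small without any state being light. We now show that Eq. (13) holds in this model with no condition on the singlet parameters.

Let $m(\theta)$ be the smallest singular value. It is continuous and piecewise analytic. Consider an angle where $m\le m_t$. For each fourplet the singular vector equations include

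$$
M_jw_3=mu_3,\qquad\frac{\lambda_ju_t}{\sqrt2}+M_ju_3=mw_3,\qquad\frac{c\lambda_ju_t}{\sqrt2}+M_ju_4=mw_4 .
$$

With $e=m/M_j<1$ they give $u_4=ew_4+c(1-e^2)u_3$, and hence $u_4^2\le w_4^2+c^2u_3^2$. The sums $U_4=\sum u_4^2$ and $W_4=\sum w_4^2$ over all fourplets thus obey $U_4\le W_4+c^2(1-U_4)$. It follows that

$$
2\ge\langle P\rangle+\langle Q\rangle\ge s^2(1-U_4)+W_4\ge\frac{s^2}{1+c^2}.
$$

By Eq. (6), the logarithmic slope of $m$ lies between those of $m_-\propto c/s$ and $m_+\propto s/\sqrt{1+c^2}$. We normalize both functions to $m_t$ in the vacuum. Integrating over the intervals where $m<m_t$ shows that $m\ge m_+$ below the vacuum angle and $m\ge m_-$ above it.

The determinant (11) is quadratic in $s^2$, and $m$ vanishes at $s^2=0$ and $s^2=1$. For $0<z<m_t^2$ its two zeros are therefore points where $m^2=z$. They satisfy

$$
0<\xi_1\le\xi_+<\xi<\xi_-\le\xi_2<1,
$$

where $\xi_\pm$ are the values of $s^2$ at which $m_\pm^2=z$. The logarithmic derivative of the determinant gives

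$$
\kappa_0+z\Sigma(z)=c\,\xi\left(\frac1{\xi-\xi_1}-\frac1{\xi_2-\xi}\right).
$$

This expression increases with both $\xi_1$ and $\xi_2$. At $(\xi_1,\xi_2)=(\xi_+,1)$ and $(0,\xi_-)$ the quadratic is proportional to $I^2(1-z/m_\pm^2)$. The expression then equals $\kappa_0+z\kappa_\pm/(m_t^2-z)$, which proves Eq. (13).

### 3.3 Partners above a Mass Gap

If all partners have masses of at least $m_*$, the position of $\kappa_g$ within its interval is essentially fixed by $\kappa_t$.

**Result 2.** *Let $\Lambda=\|L\|+\|R\|$, which is at most $1/c$ in MCHM$_5$. For every $N$,*

$$
\big|\kappa_g-\kappa_0-\delta\,(\kappa_t-\kappa_0)\big|\le2\Lambda\,\frac{A(m_*)-1}{A(m_t)} . \tag{17}
$$

In MCHM$_5$ the right side is below $10^{-3}$ for $m_*=1.5$ TeV and $\xi\le0.25$. The relation without an error bound is familiar from the heavy-partner limit [5, 13].

To prove it, note that only the first row and column of $\mathcal M$ depend on $h$, so $Y$ has rank at most two. Let the index $H$ denote the partner block in the mass basis. By Eq. (5),

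$$
Z\equiv m_H^{-1}Y_Hm_H^{-1}=m_H^{-1}L_H+R_Hm_H^{-1}.
$$

This matrix has rank at most two and norm at most $\Lambda/m_*$. For any function $\phi$ we thus have

$$
\Big|\sum_{j\ne t}\kappa_j\phi(m_j)\Big|=\big|\mathrm{Tr}\,[Z\,m_H\phi(m_H)]\big|\le\frac{2\Lambda}{m_*}\sup_{m\ge m_*}m|\phi(m)| . \tag{18}
$$

Take $\phi=A-1$, for which $m\phi(m)$ is decreasing. The sum rule $\sum_i\kappa_i=\kappa_0$ then gives Eq. (17).

Equation (18) does not use assumption *(iii)*. It therefore also applies to a bottom sector with a single invariant, where the LET fails [2]. With the couplings and constants of that sector, $\sum_i\kappa_iA(m_i)$ differs from $\kappa_0-\kappa_b+\kappa_bA(m_b)$ by at most $2\Lambda[A(m_*)-1]$.

## 4. Higgs Pair Production

### 4.1 The Amplitude with Exact Top Mass Dependence

The process $gg\to hh$ has a spin-0 form factor $\mathcal F$ and a spin-2 form factor $\mathcal G$. We normalize the SM top-loop functions [14] so that $F_\triangle\to1$, $F_\Box\to-1$ and $G_\Box\to0$ for $m_t\to\infty$. With $\kappa_\lambda$ the trilinear Higgs coupling in SM units, the LET amplitude is

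$$
C_{\rm LET}=C_h\kappa_0+(\ln I)'',\qquad C_h=\frac{3\kappa_\lambda m_h^2}{\hat s-m_h^2}.
$$

In MCHM$_5$ one has $(\ln I)''=-1/(1-\xi)$, and $\kappa_\lambda=\kappa_0$ reproduces the expression of Refs. [2, 5].

From now on $j$ labels the heavy mass eigenstates. First-order perturbation theory gives

$$
u'_j=-\frac{m_jY_{tj}+m_tY_{jt}}{m_j^2-m_t^2},\qquad w'_j=-\frac{m_tY_{tj}+m_jY_{jt}}{m_j^2-m_t^2}. \tag{19}
$$

We define

$$
\omega_j^L=u_j'+\frac vf(K_L)_{jt},\qquad\omega_j^R=w_j'+\frac vf(K_R)_{jt},\qquad\kappa_\partial=\sum_j\frac{m_t}{m_j}\,\omega^L_j\omega^R_j .
$$

**Result 3.** *At fixed kinematics and for $m_*\ge m_0$, the charge-2/3 sector gives*

$$
\begin{aligned}
\mathcal F&=C_{\rm LET}+(C_h\kappa_t+\kappa_{2t})(F_\triangle-1)+\kappa_t^2(F_\Box+1)+\kappa_\partial\,\frac{\hat s-2m_h^2}{m_t^2}\,F_\triangle+\mathcal E_0,\\
\mathcal G&=\kappa_t^2\,G_\Box+\mathcal E_2,\qquad\qquad|\mathcal E_0|+|\mathcal E_2|\le C\sum_j\frac{m_t^2}{m_j^2}\ln\frac{m_j}{m_t}.
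\end{aligned} \tag{20}
$$

*The constants $C$ and $m_0$ depend on the kinematics, $m_t$, $\xi$, $\kappa_\lambda$, the representations and $\|K\|\equiv\max(\|K_L\|,\|K_R\|)$. They do not depend on $N$ or on the mixings.*

Expansions of this kind are known for specific spectra [9]. The additional content of Eq. (20) is its uniformity, which holds even though off-diagonal Yukawa couplings may grow with the partner masses.

For the derivation we rotate $\psi_{L,R}$ by $h$-dependent orthogonal matrices $O_{L,R}$ whose generators connect only $t$ with the heavy states. We choose them so that $\mathcal M$ becomes $\mathrm{diag}(m_t(h),\mathcal M_H(h))$. The generators are traceless, so there is no color anomaly. Equations (5) and (19) bound the lengths of $u'$ and $w'$ by a constant times $\Lambda$ for $m_*\ge2m_t$. The diagrams now fall into three gauge-invariant classes.

*Top loops.* Derivative couplings are antisymmetric and have no $tt$ entry. These diagrams give $(C_h\kappa_t+\kappa_{2t})F_\triangle+\kappa_t^2F_\Box$ and $\kappa_t^2G_\Box$.

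*Mixed loops.* These contain two insertions of

$$
\frac{i\partial_\mu h}v\,\bar\psi_j\gamma^\mu(\omega_j^Lt_L+\omega_j^Rt_R)+\text{h.c.}
$$

Each partner contributes a quadratic form in $(\omega^L_j,\omega^R_j)$, whose coefficients depend on the spectrum only through $m_j$.

We apply the large-mass expansion [15]. At one loop it expresses the amplitude as the sum of two series in $1/m_j$, with at most one power of $\ln m_j$ at each order. The first is the Taylor expansion of the whole integrand in the small scales. The second consists of top loops in which the heavy line is expanded.

The first series produces local operators with two factors of $\partial h$ and two gluon field strengths. It therefore starts at $1/m_j^2$. The second starts with the vertex

$$
\frac{\omega_j^L\omega_j^R}{m_j}\,\frac{(\partial h)^2}{v^2}\,\bar tt ,
$$

which gives the $\kappa_\partial$ term. All further terms are $O(m_j^{-2}\ln m_j)$. Since the $\omega_j$ are bounded, their sum obeys the estimate in Eq. (20).

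*Partner loops.* We expand these in the external momenta. Gauge and Lorentz invariance remove the orders zero, one and three. The second order is the LET for $\det\mathcal M_H\propto I/m_t(h)$, namely

$$
C_h(\kappa_0-\kappa_t)+(\ln I)''-\kappa_{2t}+\kappa_t^2 .
$$

To bound the rest, integrate Eq. (5) to $\mathcal M(h)=\mathcal A(h)\mathcal M(0)\mathcal B(h)$. Then

$$
\mathcal M_H=(O_L^T\mathcal A)_{HH}\,m_H\,(\mathcal BO_R)_{HH}+m_t\,(O_L^T\mathcal A)_{Ht}\,(\mathcal BO_R)_{tH}.
$$

The last term is of order $h^2$. It can be absorbed into the left factor because $\|m_tm_H^{-1}\|<1$. Through order $h^2$ we thus have $\mathcal M_H=\hat{\mathcal A}\,m_H\,\hat{\mathcal B}$, where the Taylor coefficients of $\hat{\mathcal A}$ and $\hat{\mathcal B}$ have uniformly bounded norms.

We absorb these two factors into the fields. Every Higgs vertex then consists of a bounded flavor matrix and one derivative, and every diagram has superficial degree of divergence two. Regularization ambiguities are polynomials of degree at most two in the momenta. They do not affect the remainder, which starts at fourth order.

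After Wick rotation, for external momenta small compared with $m_*$, the $n$th derivative of a propagator is bounded by a constant times $(l^2+m^2)^{-(n+1)/2}$. Here $l$ is the loop momentum. The fourth derivative of each integrand is therefore bounded by a constant times $(l^2+m_<^2)^{-3}$, where $m_<$ is the smaller mass in the loop. Its integral is $O(m_<^{-2})$.

For two vertices with flavor matrices $V$ and $\tilde V$, Cauchy–Schwarz gives

$$
\sum_{i,j}|V_{ij}\tilde V_{ji}|\,(m_i^{-2}+m_j^{-2})\le2\|V\|\|\tilde V\|\sum_jm_j^{-2}.
$$

Diagrams with one Higgs vertex are bounded in the same way by $\|V\|\sum_jm_j^{-2}$. Adding the three classes proves Eq. (20).

### 4.2 The Two-Higgs Two-Top Coupling in MCHM$_5$

Apart from the remainder, the spectrum enters Eq. (20) only through $\kappa_t$, $\kappa_{2t}$ and $\kappa_\partial$. In MCHM$_5$ the first of these constrains the other two. Let $m_*>m_t$ be the mass of the lightest partner of any charge, and put

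$$
\varepsilon=\frac{m_t}{m_*},\qquad\chi=\frac{1+\varepsilon}{1-\varepsilon}.
$$

**Result 4.** *With $\zeta=1-\sqrt{1-\xi}\,\kappa_t$, every MCHM$_5$ spectrum satisfies*

$$
-\chi\,\zeta(2-\zeta)\;\le\;(1-\xi)\kappa_{2t}-(1-\zeta)(2\xi-\zeta)\;\le\;-\frac2\chi\,\zeta(1-\zeta)+4\xi(1-\xi)\varepsilon^2, \tag{21}
$$

$$
|\kappa_\partial|\le\frac\varepsilon2\left(\chi\sqrt{\frac\zeta{1-\xi}}+\sqrt{2\xi}\,\|K\|\right)^2 . \tag{22}
$$

*For $\varepsilon\to0$ the band (21) has width $\zeta^2$, and it is optimal for $2\xi/(2-\xi)\le\zeta\le1$.*

No expansion is involved in these inequalities. Inserting Eq. (6) into Eq. (19) gives

$$
\begin{pmatrix}\dot u_j\\ \dot w_j\end{pmatrix}=\mathcal N_j\,n_j,\qquad n_j=\begin{pmatrix}P_{tj}\\Q_{tj}\end{pmatrix},\qquad\mathcal N_j=\frac1{m_j^2-m_t^2}\begin{pmatrix}m_j^2+m_t^2&2m_tm_j\\2m_tm_j&m_j^2+m_t^2\end{pmatrix}.
$$

The eigenvalues of $\mathcal N_j$ are $[(m_j+m_t)/(m_j-m_t)]^{\pm1}$, which lie in $[1/\chi,\chi]$. Differentiating $\zeta=\langle P\rangle+\langle Q\rangle$ gives

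$$
\dot\zeta=\langle\dot P\rangle+\langle\dot Q\rangle+2\sum_jn_j^T\mathcal N_j\,n_j .
$$

From Eq. (6) we read off $\dot P=2P(1-P)$ and $\dot Q=2Q(1-Q)-4s^2c^2E_3$, where $E_3$ projects onto the fields $\Psi^3$. Write $p=\langle P\rangle$, $q=\langle Q\rangle$ and

$$
B=p(1-p)+q(1-q),\qquad\mathcal V=\sum_j|n_j|^2=\langle P^2\rangle-p^2+\langle Q^2\rangle-q^2 .
$$

Since $0\le P,Q\le1$, we have $0\le\mathcal V\le B$. Therefore

$$
\dot\zeta+4s^2c^2\,w^TE_3w=2(B-\mathcal V)+2\sum_jn_j^T\mathcal N_j\,n_j\;\in\;\Big[\frac{2B}\chi,\;2\chi B\Big]. \tag{23}
$$

The fourplet equation $M_jw_3=m_tu_3$ of Section 3.2 gives $0\le w^TE_3w\le\varepsilon^2$. Next, $B=\zeta(1-\zeta)+2pq$ with $0\le pq\le\zeta^2/4$. Finally, converting dots into primes in $\dot m_t=(1-\zeta)m_t$ gives

$$
(1-\xi)\kappa_{2t}=(1-\zeta)(2\xi-\zeta)-\dot\zeta .
$$

These three relations turn Eq. (23) into Eq. (21). Equation (22) follows from $|u'|^2+|w'|^2\le\chi^2\mathcal V/c^2$, together with $\mathcal V\le\zeta$ and $2|\omega_j^L\omega_j^R|\le(\omega_j^L)^2+(\omega_j^R)^2$.

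For optimality we take the heavy limit of Section 3.1 with arbitrary mixing ratios. It gives $\Pi_{L,R}\propto c^2+\nu_{L,R}\,s^2$ with any $\nu_L>1/2$ and $\nu_R>0$, and $m_t\propto sc/\sqrt{\Pi_L\Pi_R}$. Then $\zeta=p+q$ and $\dot\zeta=2B$ hold with

$$
p=\frac{\nu_Ls^2}{c^2+\nu_Ls^2}\in\Big(\frac\xi{2-\xi},1\Big),\qquad q=\frac{\nu_Rs^2}{c^2+\nu_Rs^2}\in(0,1).
$$

The two edges of the band are approached for $q\to0$ and for $p=q$.

To first order in $\xi$ and $\zeta$, and for $\varepsilon\to0$, Eq. (21) reduces to the dimension-6 relation $\kappa_{2t}=3(\kappa_t-1)+\xi/2$ contained in Ref. [5]. The customary value $\kappa_{2t}=-4\xi$, which drives the enhancement of Higgs pair production [16], is the lower edge of the band at $\kappa_t=\kappa_0$. Its sign is not universal. For large mixings, $\nu_L\to1/2$ and $\nu_R\to0$ give $\kappa_t\to\kappa_+$ and $\kappa_{2t}\to2\xi(1-2\xi)/(2-\xi)^2$, which is positive for $\xi<1/2$.

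## 5. Conclusions

The insensitivity of gluon fusion to top partners survives beyond the low-energy theorem as an exact inequality. For any coset with a single top mass invariant, the top-sector amplitude and the top Yukawa coupling lie in intervals fixed by the representations and by $\xi$. We have found the optimal intervals for five standard embeddings. In MCHM$_5$ at $\xi=0.05$, no spectrum raises the leading-order rate by more than about half a percent above the LET value.

For Higgs pairs, an arbitrary heavy spectrum acts through three couplings, up to a remainder that is uniform in the mixings. In MCHM$_5$, the top Yukawa coupling and a lower limit on the partner masses bound the other two, for given $\xi$ and $\|K\|$.

The results are restricted to one loop and to CP-conserving models. They do not cover embeddings with several invariants, such as **14+14**, where the LET itself depends on the spectrum. The constants in Results 1, 2 and 4 are explicit, whereas those in Result 3 have only been shown to exist.
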